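\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{There is no $0.58$-law of best choice\\
(random arrivals with full information)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An unknown number $n$ of items arrive at independent uniform times. When only ranks are observed, the best item can be selected with probability at least $1/e$, the same guarantee as for known $n$. This paper shows that both classic full-information guarantees are lost when $n$ is unknown. For scores sampled from a known continuous distribution, the minimax probability of best choice is below $0.578$, whereas knowing $n$ ensures $0.580164\cdots$. The optimal asymptotic shortfall is $(0.2222\cdots)(\log n)/n$, and the stopping game has a saddle point. The i.i.d.\ prophet inequality with constant $0.7454\cdots$ fails as well.
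\end{abstract}

\section{Introduction}

Suppose $n$ items arrive at independent uniform times on $[0,1]$ and carry independent scores, drawn from a known continuous distribution independently of the times. A player sees the time and the score of each item as it comes. She may stop once, and she wins if the selected score is the smallest of all. Her opponent chooses $n\ge1$ and keeps it secret. What winning probability can she guarantee?

If $n$ is disclosed, this is the full-information problem of Gilbert and Mosteller \cite{GM}. The optimal winning probability decreases with $n$ to
$$\gamma=0.580164\cdots,$$
see \cite{Samuels,Planar}. There is a parallel benchmark for the expected reward. With $n$ i.i.d.\ nonnegative rewards, the player can collect the fraction
$$\beta=0.7454\cdots$$
of the expected maximum \cite{Correa}, and this constant is sharp \cite{HK,Kertz}.

In problems based on ranks, the clock makes the knowledge of $n$ dispensable. This is the content of Bruss's $1/e$-law \cite{Bruss}: a single strategy wins with probability above $1/e$ for every $n$, and $1/e$ is the limit value for known $n$. Bruss and Samuels \cite{BS} extended the approach to general monotone losses. It is natural to ask whether $\gamma$ and $\beta$ obey laws of the same kind. For small $n$ the optimal values leave room to spare, and for large $n$ the number of items can be estimated early in the game.

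To our knowledge this question has not been answered. Earlier work on full information with a random number of items assumes a given prior or a given Poisson rate \cite{Porosinski,Planar,Allaart}. The closest result concerns the last-arrival problem (see also \cite{BY}), in which there are no scores and the goal is to stop at the last item. W\"astlund \cite{Wastlund} proved that this game has an equilibrium and found its value to be about $0.3529$, although $1/e$ is achievable as $n\to\infty$.

We answer the question in the negative for both constants. Let $c=0.80435\cdots$ solve $\sum_{j\ge1}c^j/(j\cdot j!)=1$, and put
$$\kappa=\tfrac12\,c\,(1-e^{-c})=0.2222\cdots.$$
We prove that
\begin{itemize}
\item[(i)] every strategy wins with probability below $0.578$ for some $n$,
\item[(ii)] an explicit strategy wins with probability at least $\gamma-\kappa(\log n)/n-O(1/n)$,
\item[(iii)] no strategy achieves (ii) with a constant smaller than $\kappa$, so that $\gamma$ cannot be guaranteed even for all sufficiently large $n$,
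\item[(iv)] the game has a saddle point,
\item[(v)] there are a distribution of rewards and a number $\beta'<\beta$ such that no strategy, even one designed for this distribution, collects more than the fraction $\beta'$ of the expected maximum for every $n$.
\end{itemize}
The exact minimax constants are not determined here.

The reason for the contrast with ranks is that good cutoffs on the scores scale like $1/n$. A decision which is right for one value of $n$ is therefore wrong for a nearby value, and $k$ arrivals reveal $n$ only up to a relative error of order $k^{-1/2}$. The $k$th decision costs about $\kappa/(kn)$, and summation over $k$ produces the logarithm.

\section{The game strategies}

We may take the scores to be uniform on $[0,1]$. Let $T_1<\cdots<T_n$ be the arrival times and $X_1,\dots,X_n$ the scores in the order of arrival. Put $M_0=1$ and $M_k=\min(X_1,\dots,X_k)$. The $k$th item is a {\it record} if $X_k<M_{k-1}$, and $I_k$ denotes the indicator of this event.

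A strategy $\tau$ is the index of the selected item, with $\tau=\infty$ if there is none. The event $\{\tau=k\}$ must be determined by the first $k$ times and scores and by an independent randomisation, in a way which does not involve $n$. In the best-choice game it suffices to consider strategies that stop only at records. The winning probability is then
$$W(\tau,n)=\E\,[(1-X_\tau)^{n-\tau};\ \tau\le n].$$
For a distribution $\nu$ on the positive integers we write $W(\tau,\nu)=\sum_n\nu_nW(\tau,n)$. The letter $K$ stands for absolute constants, which may change from line to line.

\subsection{The benchmark}

Define
$$
v(a)=\begin{cases}
\displaystyle e^{-a}\int_0^a\frac{e^b-1}{b}\dd b,& 0\le a\le c,\\[3mm]
\displaystyle e^{-c}+(e^c-1-c)\int_c^a\frac{e^{-b}}{b}\dd b,& a\ge c,
\end{cases}
\qquad \Delta(a)=e^{-a}-v(a).
$$
This $v$ is the known value function of the Poisson version of the problem \cite{Planar}, and $v(\infty)=\gamma$ is Samuels's formula \cite{Samuels}. We only need the following properties, which are checked by differentiation.
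\begin{itemize}
\item[(a)] $v$ is continuously differentiable, $v'(0)=1$, and $|v''(a)|\le Ke^{-a}$ for $a\ne c$.
\item[(b)] With $\Delta^\pm$ denoting the positive and negative parts,
\begin{equation}\label{bellman}
a\,(v'(a)+v(a))=\int_0^a(v(b)+\Delta^+(b))\dd b.
\end{equation}
\item[(c)] $|\Delta|\le1$, $\Delta(c)=0$ and $\Delta'(c)=-(1-e^{-c})/c$. In particular, $\kappa=c^2|\Delta'(c)|/2$.
\item[(d)] On $[0,c]$ we have $\Delta\ge0$ and $\Delta'(a)=-\Delta(a)-(1-e^{-a})/a$, hence $\Delta(a)\ge0.687\,(c-a)$. On $[c,\infty)$ the function $-\Delta$ is increasing and concave.
\end{itemize}

\subsection{The cost of wrong decisions}

Given numbers $A_k\ge0$ attached to the items, define the cost of the $k$th decision as
\begin{equation}\label{cost}
L_k=I_k\left(\Delta^+(A_k)\one\{\tau>k\}+\Delta^-(A_k)\one\{\tau=k\}\right).
\end{equation}
Thus the player is charged for passing a record with $A_k<c$ and for selecting a record with $A_k>c$.

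\begin{lemma}\label{L1}
The following hold for every strategy $\tau$.
\begin{itemize}
\item[\rm(i)] If the number of items is Poisson with mean $\rho$, and $A_k=\rho X_k(1-T_k)$, then the winning probability equals $v(\rho)-\E\sum_kL_k$. Here the absence of items counts as a loss.
\item[\rm(ii)] If there are $n$ items, and $A_k=(n-k)X_k$, then
$$\Big|\gamma-W(\tau,n)-\E\sum_{k=1}^nL_k\Big|\le\frac Kn .$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $M(t)$ be the smallest score seen by time $t$, initially $1$, and let $A(t)=\rho M(t)(1-t)$. Between records $A(t)$ decreases at speed $\rho M(t)$. Records occur at rate $\rho M(t)$ and multiply $A(t)$ by an independent uniform factor. So by (\ref{bellman}) the process
$$v(A(t))+\sum_{k:\,T_k\le t}I_k\Delta^+(A_k)$$
is a martingale starting from $v(\rho)$. Since $v(a)+\Delta^+(a)=e^{-a}+\Delta^-(a)$, its value at the moment of selection is $e^{-A_\tau}+\sum L_k$. If there is no selection, its value at time $1$ is $\sum L_k$. As $e^{-A_\tau}$ is the conditional winning probability, the claim follows by optional stopping.

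(ii) We may assume $n\ge3$. Condition on the arrival times and the randomisation, which leaves the scores i.i.d.\ uniform. Put
$$Y_k=v((n-k)M_k)+\sum_{j\le k}I_j\Delta^+(A_j).$$
By (\ref{bellman}), with $a=(n-k-1)M_k$,
$$\E\,(Y_{k+1}-Y_k\,|\,X_1,\dots,X_k)=v(a)+M_kv'(a)-v(a+M_k).$$
By (a), this is at most $KM_k^2e^{-a}$ in absolute value. For $k=0$ the bound is exponentially small, and for $k\ge1$ its mean does not exceed
$$K\int_0^1k(1-x)^{k-1}x^2e^{-(n-k-1)x}\dd x\le\frac{2Kk}{(n-2)^3}.$$
Hence $\E\,Y_{\min(\tau,n)}=v(n)+O(1/n)=\gamma+O(1/n)$, uniformly in $\tau$. As in (i),
$$Y_{\min(\tau,n)}=e^{-A_\tau}\one\{\tau\le n\}+\sum_kL_k.$$
Finally, $0\le e^{-rx}-(1-x)^r\le rx^2e^{-rx}$ for integer $r\ge0$ and $x\in[0,1]$. So replacing $e^{-A_\tau}$ by $(1-X_\tau)^{n-\tau}$ changes the expectation by at most
$$\sum_{k=1}^n\int_0^1(1-x)^{k-1}(n-k)x^2e^{-(n-k)x}\dd x\le\frac{2n^2}{(n-1)^3}.\qedhere$$
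\end{proof}

\subsection{A mixture of two Poisson distributions}

To keep the player below $\gamma$, the opponent only needs to toss a coin to choose between two arrival rates.

\begin{prop}\label{P2}
There is a distribution $\nu$ with $W(\tau,\nu)<0.5776$ for all $\tau$.
\end{prop}

\begin{proof}
Let the number of items be Poisson with mean $\rho$, where $\rho=9$ or $16$ with equal probabilities. Write $D_\rho$ for the expected total cost in Lemma \ref{L1}(i).

Put $b(t)=c/(9(1-t))$. Call an item $(t,x)$ {\it ambiguous} if $t\le0.7$, the number $y=x(1-t)$ lies in $(c/16,c/9)$, and all earlier scores exceed $b(t)$. An ambiguous item has $x<b(t)$, so it is a record. There is at most one such item, because $b$ increases.

If the player goes past the ambiguous item, her total cost for $\rho=9$ is at least $\Delta(9y)$. Otherwise she stops at this item or earlier. The selected item then has $X_\tau(1-T_\tau)\ge y$, and by (d) her cost for $\rho=16$ is at least $|\Delta(16y)|$.

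The intensity of ambiguous items at an admissible point $(t,x)$ is $\rho e^{-\rho tb(t)}$. Given such an item, the earlier ones form a Poisson process of intensity $\rho$ on $[0,t)\times(b(t),1]$. The Hellinger affinity of these processes for $\rho=9$ and $16$ is at least $\exp(-(4-3)^2t/2)$. Their total variation distance is therefore at most $(1-e^{-t})^{1/2}\le\sqrt t$. So the conditional probability of going past under $\rho=9$ and that of not going past under $\rho=16$ add up to at least $1-\sqrt t$. Using $16c/9<1.43$ and ${\rm d}x={\rm d}y/(1-t)$, we obtain
$$D_9+D_{16}\ge\int_0^{0.7}\frac{e^{-1.43\,t/(1-t)}}{1+\sqrt t}\dd t\ \int_{c/16}^{c/9}\min\{9\Delta(9y),\,16|\Delta(16y)|\}\dd y.$$

The first integrand decreases, and its values at $0.1,0.2,\dots,0.7$ exceed
$$0.64,\quad0.48,\quad0.34,\quad0.23,\quad0.14,\quad0.06,\quad0.01.$$
So the first integral exceeds $0.19$. By (d), the second integrand is bounded below by the nonnegative concave function $\min\{9\cdot0.687(c-9y),\,16|\Delta(16y)|\}$. At $y=1/16$ this function exceeds $1.49$, since
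$$|\Delta(1)|\ge(e^c-c)(e^{-c}-e^{-1})>0.11.$$
So the second integral exceeds $\frac12\cdot1.49\,(c/9-c/16)>0.029$.

It follows that $(D_9+D_{16})/2>0.0027$. Since $v\le\gamma$, the winning probability is less than $\gamma-0.0027$. Let $\nu$ be the law of the number of items conditioned to be positive. The condition has probability above $0.9999$, and $(\gamma-0.0027)/0.9999<0.5776$.
\end{proof}

\section{Asymptotic optimality}

\subsection{Cutoffs depending on the index}

In the rank-based game, strategies that take into account both the time and the index of a record were studied in \cite{Beat}. With full information, these two variables supply the estimate $k(1-T_k)/T_k$ of the number of items still to come. Accordingly, let
$$\tau^*=\min\Big\{k:\ I_k=1,\ \ X_k\le\frac{c\,T_k}{k(1-T_k)}\Big\}.$$

\begin{prop}\label{P3}
As $n\to\infty$,
$$W(\tau^*,n)\ge\gamma-\kappa\,\frac{\log n}{n}-O\Big(\frac1n\Big).$$
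\end{prop}

\begin{proof}
We bound the costs in Lemma \ref{L1}(ii). Put $r=n-k$. Since $\E L_k\le1/k$, the indices with $r<10$ contribute $O(1/n)$.

Let $r\ge10$. The cutoff condition reads $A_k\le c\,\xi$, where $\xi=rT_k/(k(1-T_k))$ is independent of the scores. This variable is distributed like $(G/k)(r/G')$, where $G$ and $G'$ are independent standard gamma variables with shapes $k$ and $r+1$. The gamma moments give
\begin{equation}\label{moments}
\E(\xi-1)^2=\frac1k+\frac{1+1/k}{r-1},\qquad
\E(\xi-1)^4\le K\Big(\frac1k+\frac1r\Big)^2.
\end{equation}
A cost is incurred only if the item is a record and $A_k$ lies in the interval $J$ with endpoints $c$ and $c\,\xi$. Hence
\begin{equation}\label{Lk}
\E L_k\le\frac1r\,\E\int_J|\Delta(a)|\,e^{-(k-1)a/r}\dd a.
\end{equation}
Because $\Delta'$ is bounded and Lipschitz, (c) implies
$$\int_J|\Delta(a)|\dd a\le\min\{K(\xi-1)^2,\ \kappa(\xi-1)^2+K|\xi-1|^3\}.$$

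For $k\le n/2$ we drop the exponential in (\ref{Lk}) and get from (\ref{moments})
$$\E L_k\le\frac{\kappa}{k(n-k)}+\frac Kn\Big(\frac1n+\frac1{k^{3/2}}\Big).$$
These bounds sum to $\kappa(\log n)/n+O(1/n)$.

For $k>n/2$ we split the integral in (\ref{Lk}) at $c/2$. The part with $a\ge c/2$ contributes at most $Kr^{-2}e^{-(k-1)c/(2r)}\le K/n^2$. The other part contributes at most $\Prob(\xi<1/2)/(k-1)\le K/(nr^2)$, by the fourth moment bound. Both contributions sum to $O(1/n)$.
\end{proof}

\subsection{The constant $\kappa$ cannot be improved}

\begin{thm}\label{T4}
For every strategy $\tau$,
$$\limsup_{n\to\infty}\ \frac{n}{\log n}\,\big(\gamma-W(\tau,n)\big)\ge\kappa,$$
and equality holds for $\tau^*$.
\end{thm}

\begin{proof}
Let $\Gamma$ be a standard gamma variable with shape $3$, and let $\rho=\Gamma/\theta$ for small $\theta>0$. Given $\rho$, let $T_1<T_2<\cdots$ be a Poisson process of rate $\rho$ on the half-line. The items are those arriving in $[0,1]$. Their number $N$ has distribution
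$$\Prob(N=n)=\binom{n+2}{2}\frac{\theta^3}{(1+\theta)^{n+3}},$$
and given $N=n$ we are in the original model. Put $\ell=\log(1/\theta)$. As $\theta\to0$, we have $\Prob(N\le m)=O(\theta^3)$ for fixed $m$, and
\begin{equation}\label{prior}
\E\Big[\frac1N;\,N\ge1\Big]=O(\theta),\qquad
\E\Big[\frac{\log N}{N};\,N\ge1\Big]\sim\frac{\theta\ell}{2}.
\end{equation}

Suppose that for some $0<\kappa'<\kappa$ we have $\gamma-W(\tau,n)\le\kappa'(\log n)/n$ for all large $n$. Define the costs (\ref{cost}) with $A_k=(N-k)X_k$, setting $L_k=0$ for $k>N$. Lemma \ref{L1}(ii) and (\ref{prior}) give
\begin{equation}\label{total}
\E\sum_kL_k\le(\kappa'+o(1))\,\frac{\theta\ell}{2}.
\end{equation}
We claim that
\begin{equation}\label{claim}
\liminf\ \frac k\theta\,\E L_k\ge\frac\kappa2\qquad\text{whenever }k\to\infty\text{ and }k\theta\to0.
\end{equation}
Being valid along every such sequence, the bound holds uniformly in the range $\ell\le k\le1/(\theta\ell)$. The sum of $1/k$ over this range is asymptotic to $\ell$, so (\ref{claim}) contradicts (\ref{total}).

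To prove (\ref{claim}), let $\cal H$ be the $\sigma$-field generated by $T_1,\dots,T_k$, the scores $X_1,\dots,X_{k-1}$ and the randomisation. Given $\cal H$, the variable $\rho$ is gamma with shape $k+3$ and rate $\theta+T_k$. On $\{T_k<1\}$, the number $R=N-k$ of remaining items is therefore conditionally Poisson with random mean $\mu G/(k+3)$, where $G$ is standard gamma with shape $k+3$ and
$$\mu=\frac{(k+3)(1-T_k)}{\theta+T_k}.$$
This conditional law depends only on $k$ and $\mu$. If $k\to\infty$ and $\mu/k\to\infty$, then under it
\begin{equation}\label{clt}
\sqrt k\,(R/\mu-1)\ \text{ converges in law to a standard normal variable }Z.
\end{equation}
Indeed, $G$ obeys the central limit theorem, and the Poisson noise adds a term of variance $k/\mu$.

Since $\rho T_k/k\to1$ in probability, we have $T_k\to0$, $\theta\mu/\Gamma\to1$ and $\theta R/\Gamma\to1$ in probability. Also $M_{k-1}/\theta\to\infty$ in probability. So with probability tending to one, $A_j>2c$ for all $j<k$, in which case stopping before $k$ costs at least $|\Delta(2c)|$. The right side of (\ref{total}) tends to zero, whence $\Prob(\tau<k)\to0$. It follows that the $\cal H$-measurable event
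$$B=\{T_k<1,\ \ \tau\ge k,\ \ M_{k-1}>2c/\mu,\ \ \mu\ge\sqrt{k/\theta}\,\}$$
has probability tending to one.

On $B$ every score $X_k<2c/\mu$ is a record. This score is independent of $\cal H$ and $R$, and the decision about it is determined by $\cal H$ and $X_k$. So on $B$
$$\E(L_k\,|\,{\cal H})\ge\int_0^{2c/\mu}\min\big\{\E(\Delta^+(Rx)\,|\,{\cal H}),\ \E(\Delta^-(Rx)\,|\,{\cal H})\big\}\dd x.$$
Substitute $x=(c/\mu)(1+y/\sqrt k)$. By (\ref{clt}), for fixed $y$ the variable $\sqrt k\,\Delta(Rx)$ converges in law to $c\Delta'(c)(y+Z)$. Apply Fatou's lemma to the two expectations and then to the integral. Since $\mu/k\ge(k\theta)^{-1/2}\to\infty$ on $B$, we get, uniformly on $B$,
$$k\mu\,\E(L_k\,|\,{\cal H})\ge c^2|\Delta'(c)|\int_{-\infty}^\infty\E(Z-|y|)^+\dd y-o(1)=\kappa-o(1),$$
because the integral equals $1/2$. One more application of Fatou's lemma yields
$$\liminf\ \frac k\theta\,\E L_k\ge\kappa\,\liminf\ \E\,\frac{\one_B}{\theta\mu}\ge\kappa\,\E\,\frac1\Gamma=\frac\kappa2.$$
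This proves (\ref{claim}), and hence the inequality. The equality for $\tau^*$ now follows from Proposition \ref{P3}.
\end{proof}

\section{Minimax strategies}

In the rank-based game no distribution of $n$ is least favourable \cite[Corollary 3]{Beat}, since the opponent approaches the value only by sending $n$ to infinity. Propositions \ref{P2} and \ref{P3} show that with full information this would be a mistake.

\begin{cor}
Let $V=\sup_\tau\inf_nW(\tau,n)$. Then
\begin{itemize}
\item[\rm(i)] some strategy satisfies $W(\tau,n)\ge V$ for all $n$,
\item[\rm(ii)] some distribution $\nu$ satisfies $W(\tau,\nu)\le V$ for all $\tau$,
\item[\rm(iii)] $1/e<V<0.578$.
\end{itemize}
\end{cor}

\begin{proof}
Describe a strategy by the probabilities $\varphi_k(t_1,x_1,\dots,t_k,x_k)$ of selecting the $k$th item given the first $k$ observations. These functions are nonnegative, vanish on non-records, and satisfy $\varphi_1+\cdots+\varphi_k\le1$ almost everywhere. Conversely, every such sequence is realised with the help of one uniform random variable. The sequences form a convex set, which is compact in the product of the weak$^*$ topologies of $L^\infty$. On this set
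$$W(\tau,n)=\sum_{k=1}^n\frac{n!}{(n-k)!}\int\varphi_k\,(1-t_k)^{n-k}(1-x_k)^{n-k}$$
is linear and continuous, the integral being over ordered times and arbitrary scores. So $\inf_nW(\tau,n)$ is upper semicontinuous, which gives (i). Proposition \ref{P2} gives $V<0.578$.

Put $U(\nu)=\sup_\tau W(\tau,\nu)$, so that $U(\nu)\ge V$. The minimax theorem for bilinear, separately continuous payoffs on convex sets, one of them compact \cite{Sion}, provides finitely supported $\nu^{(j)}$ with $U(\nu^{(j)})\to V$. Along a subsequence they converge pointwise to $(1-\alpha)\nu$, where $\nu$ is a probability distribution and $0\le\alpha\le1$.

Fix $\tau$, an integer $m$ and $\varepsilon>0$. Let $\tau'$ follow $\tau$ on the first $m$ items, except that it cancels any selection before time $\varepsilon$. From item $m+1$ on, let it use the cutoffs of $\tau^*$. For $n\le m$ we have $W(\tau',n)\ge W(\tau,n)-m\varepsilon$. As $n\to\infty$ we have $T_m\to0$ in probability, so with probability tending to one neither $\tau'$ nor $\tau^*$ selects any of the first $m$ items. Thus $\liminf W(\tau',n)\ge\gamma$ by Proposition \ref{P3}. Playing $\tau'$ against $\nu^{(j)}$, then letting $\varepsilon\to0$ and $m\to\infty$, and optimising over $\tau$, we find
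$$V\ge(1-\alpha)U(\nu)+\alpha\gamma.$$
Since $U(\nu)\ge V$ and $\gamma>V$, this forces $\alpha=0$ and $U(\nu)=V$, which is (ii).

Finally, selecting the first record after time $1/e$ wins with probability strictly above $1/e$ for each $n$ \cite{Bruss}. Hence $V=U(\nu)>1/e$.
\end{proof}

\section{A counter-example to the prophet inequality}

Now let the items carry i.i.d.\ nonnegative rewards with a known distribution $F$. The player may stop at any item and receives its reward, or zero if she does not stop. The constant $\beta$ is defined by Kertz's equation \cite{Kertz}
\begin{equation}\label{kertz}
\int_0^1\frac{{\rm d}y}{y(1-\log y)+1/\beta-1}=1.
\end{equation}

\begin{thm}
There are a bounded continuous distribution $F$ and a number $\beta'<\beta$ with the following property. For every strategy there is $n\ge1$ for which the expected reward is at most $\beta'$ times the expected maximum of the $n$ rewards.
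\end{thm}

We start from the Poisson form of the known extremal example \cite{HK,Kertz,Liu} and perturb the arrival rate. The perturbation has two effects of the same order. It spoils the player's cutoffs, but it also makes the example less than extremal. The proof shows that the first effect is the larger.

\begin{proof}
{\it The example.} For $u\ge0$ put
$$S(u)=1-\beta+\beta(1+u)e^{-u},\qquad g(u)=\frac{\beta e^{-u}}{S(u)^2},\qquad q(u)=\int_u^\infty g(a)\dd a.$$
Note that $1-\beta<S\le1$ and $S'=-uS^2g$. Equation (\ref{kertz}) says that $\int_0^\infty Sg=1$, so we can define an increasing function $f:[0,1)\to[0,\infty)$ by $\int_0^{f(t)}Sg=t$. Let $r(t)=q(f(t))$ and $r(1)=0$. Differentiation shows that
\begin{equation}\label{ids}
-r'(t)=\frac1{S(f(t))}=1+\int_0^\infty(q(u)-r(t))^+\dd u,\qquad
\int_0^tf=\log\frac1{S(f(t))}.
\end{equation}
Also put
$$m(s)=s+\int_0^\infty(1-e^{-su})g(u)\dd u.$$
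Integrating the identity $(1-\beta+\beta e^{-u})g=-\beta\,(e^{-u}/S)'$ gives
\begin{equation}\label{tight}
r(0)=\beta\,m(1).
\end{equation}

Let $\lambda$ be large, $\delta=\lambda^{-4}$ and $\eta=\delta^3$. Take for $F$ the law of $h(U)$, where $U$ is uniform on $[0,\lambda]$ and
$$h(u)=q(u)+\eta^{-1}\one\{u<\eta\}.$$
The opponent picks $s=1\pm\delta$ with equal probabilities and lets the number $N$ of items be Poisson with mean $s\lambda$. Given $s$, the pairs $(T_k,U_k)$ form a Poisson process of intensity $s$ on $[0,1]\times[0,\lambda]$. All error terms below refer to $\lambda\to\infty$ and are uniform over strategies.

Given $s$, the expected maximum is
$$\frac{1-e^{-s\eta}}{\eta}+\int_0^\lambda se^{-su}q(u)\dd u=m(s)+O(\eta+e^{-\lambda}).$$
Averaging over $s$ and using (\ref{tight}),
\begin{equation}\label{prophet}
\beta\,\E(\text{maximum})=r(0)-\frac{\beta\delta^2}{2}\int_0^\infty u^2e^{-u}g(u)\dd u+o(\delta^2).
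\end{equation}

{\it The player's reward.} We show that every strategy satisfies
\begin{equation}\label{player}
\E(\text{reward})\le r(0)-\delta^2\int_0^\infty S(u)\log\frac1{S(u)}\,g(u)\dd u+o(\delta^2).
\end{equation}
The reference rule accepts an item when $h(U_k)\ge r(T_k)$, that is, when $U_k\le\max(f(T_k),\eta)$. Let $\sigma_0$ be the time at which it stops and $\sigma$ the time at which the given strategy stops, each set to $1$ if there is no selection. Call a decision of the given strategy wrong if it disagrees with this acceptance condition, and let $D$ be the sum of $|h(U_k)-r(T_k)|$ over its wrong decisions. Then
$$\text{reward}=r(\sigma)+\sum_{k:\,T_k\le\sigma}(h(U_k)-r(T_k))^+-D.$$
Put $H(t)=r(0)-r(t)$. By (\ref{ids}), $\int_0^\lambda(h(u)-r(t))^+\dd u\le H'(t)$. Compensating the Poisson sum given $s$, we obtain
\begin{equation}\label{comp}
\E(\text{reward})\le r(0)+\E\,[(s-1)H(\sigma)]-\E D.
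\end{equation}
If $\E D>2r(0)\delta$, the right side is below $r(0)(1-\delta)$, and (\ref{player}) holds. So assume $\E D\le2r(0)\delta$.

Let $\varepsilon=\delta^{1/3}$ and define $t_0$ by $f(t_0)=\log(1/\varepsilon)$, so that $r(t_0)\le K\varepsilon$. With probability at least $1-K\varepsilon$, all items satisfy $U_k>\eta$ and $|U_k-f(T_k)|>\varepsilon$. On this event a wrong decision by time $t_0$ adds at least $\varepsilon^2/K$ to $D$, because $g(u)\ge\beta e^{-u}$. By Markov's inequality, the probability of a wrong decision by time $t_0$ is at most $K(\varepsilon+\delta/\varepsilon^2)=2K\varepsilon$. In the absence of such a decision, either $\sigma=\sigma_0$ or both exceed $t_0$. Hence
$$\E\,(H(\sigma)-H(\sigma_0))^2\le K\varepsilon.$$
The conditional mean of $s-1$, given all items and the randomisation, is $\delta\tanh Q$, where
$$Q=\frac N2\log\frac{1+\delta}{1-\delta}-\delta\lambda,\qquad\E Q^2\le K\delta^2\lambda.$$
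By the Cauchy--Schwarz inequality, replacing $\sigma$ by $\sigma_0$ in the middle term of (\ref{comp}) makes an error of at most $K\delta^2\sqrt{\lambda\varepsilon}=K\delta^2\lambda^{-1/6}=o(\delta^2)$.

For the reference rule, $\Prob(\sigma_0>t\,|\,s)=e^{-s\Lambda(t)}$ for $t<1$, where
$$\Lambda(t)=\int_0^t\min\{\lambda,\max(f,\eta)\}.$$
By (\ref{ids}), $\Lambda(t)$ converges uniformly to the bounded function $\log(1/S(f(t)))$. Therefore
\begin{align*}
\E\,[(s-1)H(\sigma_0)]&=-\delta\int_0^1\frac{e^{-\Lambda(t)}\sinh(\delta\Lambda(t))}{S(f(t))}\dd t\\
&=-\delta^2\int_0^1\log\frac1{S(f(t))}\dd t+o(\delta^2).
\end{align*}
The substitution $u=f(t)$ completes the proof of (\ref{player}).

{\it The comparison.} By (\ref{prophet}) and (\ref{player}),
$$\E(\text{reward})-\beta\,\E(\text{maximum})\le-\delta^2\int_0^\infty\psi(u)g(u)\dd u+o(\delta^2),$$
where
$$\psi(u)=S(u)\log\frac1{S(u)}-\frac\beta2\,u^2e^{-u}.$$
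We have $\psi(0)=0$ and $\psi'(u)=\beta ue^{-u}(u/2+\log S(u))$. Moreover,
$$-\frac{S'(u)}{S(u)}=\frac{u}{(1/\beta-1)e^u+1+u}<\frac12,$$
because $1/\beta-1>e^{-2}$ and $e^{u-2}\ge u-1$. Thus $\log S(u)>-u/2$, and so $\psi(u)>0$, for all $u>0$.

Fixing $\lambda$ large enough, we get $\beta'<\beta$ such that $\E(\text{reward})\le\beta'\,\E(\text{maximum})$ for all strategies. The event $N=0$ contributes nothing to either side. So for each strategy the same inequality holds conditionally on $N=n$ for some $n\ge1$.
\end{proof}

\paragraph{Remark} As in \cite{Bruss}, a change of time extends all the results to i.i.d.\ arrival times with any known continuous distribution. Both counter-examples use only two Poisson rates. So the constants $\gamma$ and $\beta$ are already lost when the items come by a Poisson process whose rate is known to be one of two given numbers.

\begin{thebibliography}{99}

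\bibitem{Allaart} Allaart, P.C. (2007) Prophet inequalities for i.i.d.\ random variables with random arrival times, {\it Sequential Anal.} {\bf 26}, 403--413.

\bibitem{Bruss} Bruss, F.T. (1984) A unified approach to a class of best choice problems with an unknown number of options, {\it Ann. Probab.} {\bf 12}, 882--889.

\bibitem{BS} Bruss, F.T. and Samuels, S.M. (1987) A unified approach to a class of optimal selection problems with an unknown number of options, {\it Ann. Probab.} {\bf 15}, 824--830.

\bibitem{BY} Bruss, F.T. and Yor, M. (2012) Stochastic processes with proportional increments and the last-arrival problem, {\it Stoch. Proc. Appl.} {\bf 122}, 3239--3261.

\bibitem{Correa} Correa, J., Foncea, P., Hoeksma, R., Oosterwijk, T. and Vredeveld, T. (2021) Posted price mechanisms and optimal threshold strategies for random arrivals, {\it Math. Oper. Res.} {\bf 46}, 1452--1478.

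\bibitem{GM} Gilbert, J.P. and Mosteller, F. (1966) Recognizing the maximum of a sequence, {\it J. Amer. Statist. Assoc.} {\bf 61}, 35--73.

\bibitem{Planar} Gnedin, A. (2004) Best choice from the planar Poisson process, {\it Stoch. Proc. Appl.} {\bf 111}, 317--354.

\bibitem{Beat} Gnedin, A. (2021) How to beat the $1/e$-strategy of best choice (the random arrivals problem), arXiv:2102.10672.

\bibitem{HK} Hill, T.P. and Kertz, R.P. (1982) Comparisons of stop rule and supremum expectations of i.i.d.\ random variables, {\it Ann. Probab.} {\bf 10}, 336--345.

\bibitem{Kertz} Kertz, R.P. (1986) Stop rule and supremum expectations of i.i.d.\ random variables: a complete comparison by conjugate duality, {\it J. Multivariate Anal.} {\bf 19}, 88--112.

\bibitem{Liu} Liu, A., Paes Leme, R., P\'al, M., Schneider, J. and Sivan, B. (2021) Variable decomposition for prophet inequalities and optimal ordering, {\it Proc. 22nd ACM Conference on Economics and Computation}.

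\bibitem{Porosinski} Porosi\'nski, Z. (1987) The full-information best choice problem with a random number of observations, {\it Stoch. Proc. Appl.} {\bf 24}, 293--307.

\bibitem{Samuels} Samuels, S.M. (1982) Exact solutions for the full information best choice problem, Purdue University Statistics Department Mimeo Series 82-17.

\bibitem{Sion} Sion, M. (1958) On general minimax theorems, {\it Pacific J. Math.} {\bf 8}, 171--176.

\bibitem{Wastlund} W\"astlund, J. (2011) When only the last one will do, arXiv:1104.3049.

\end{thebibliography}

\end{document}
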